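\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Determining the speed and the source of a wave from boundary measurements: a short proof in the time domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knox and Moradifam proved that if two waves in $\R^3$, with sources and speeds $(f_1,c_1)$ and $(f_2,c_2)$, coincide on the boundary of a region $\Omega$ and $\int c_1^{-2}f_1\,dx\neq0$, then
\[\int_\Omega (c_2^{-2}-c_1^{-2})\varphi\,dx=0\]
whenever $\varphi$ is harmonic. We obtain this by integrating the wave four times in $t$ and reading off one coefficient of a polynomial. The proof rests on Kirchhoff's formula and conservation of energy. It uses no Fourier or Laplace transform and no scattering theory, and the admissibility hypothesis of the original theorem is not needed. We also give a short proof of their second theorem, that the source is determined when the speed is known and merely bounded.
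\end{abstract}

\section{Introduction}
Let $u$ solve the Cauchy problem
\begin{equation}\label{wave}
\left\{\begin{array}{ll}
u_{tt}-c^2\Delta u=0 & \text{in } \R^3\times\R_+,\\
u(\cdot,0)=f,\quad u_t(\cdot,0)=0 & \text{in } \R^3.
\end{array}\right.
\end{equation}
The source $f$ and the speed $c$ are real functions in $L^\infty(\R^3)$, with $c\geq c_0>0$, and both $f$ and $1-c$ have compact support in a bounded region $\Omega$. We take regions to have Lipschitz boundary, and treat rough boundaries in Remark \ref{rough}. The inverse problem of thermoacoustic and photoacoustic tomography asks what can be learned about $(f,c)$ from
\[\Lambda_{f,c}=u|_{\partial\Omega\times\R_+}.\]

For a known smooth speed the recovery of $f$ is well understood \cite{SU1}. When both are unknown, the linearized problem is unstable \cite{SU2} and uniqueness is open in general; see \cite{M} for a recent account. Finch and Hickmann \cite{FH} treated radial speeds. Liu and Uhlmann \cite{LU} obtained uniqueness in special cases by expanding the temporal Fourier transform of $u$ at low frequency, using the radiation condition and the Lippmann--Schwinger equation. Knox and Moradifam \cite{KM} derived the two theorems below from that expansion. They assume that $(f,c)$ is \emph{admissible}, meaning that the transform lies in $H^1_{loc}(\R^3)$ at small frequencies.

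Later arguments also work at low frequency. Kian and Uhlmann \cite{KU}, whose results go further in other directions, assume exponential decay of the local energy and use the Taylor series of the Laplace transform. Kian and Liu \cite{KL} prove the identity \eqref{orth} below without a decay assumption, for piecewise constant speeds with $\|1-c^2\|_{L^\infty}<1$. To do so they continue the cutoff resolvent analytically, verify the radiation condition, and then apply the expansion of \cite{LU}.

In this paper we show that none of this frequency analysis is necessary. We prove the following form of the main theorem of \cite{KM}, in which no admissibility, decay or smallness is assumed.

\begin{theorem}\label{main}
Suppose that $\Lambda_{f_1,c_1}=\Lambda_{f_2,c_2}$, and put $q=c_2^{-2}-c_1^{-2}$. Then
\begin{equation}\label{mass}
C^*:=\int_\Omega c_1^{-2}f_1\,dx=\int_\Omega c_2^{-2}f_2\,dx.
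\end{equation}
If $C^*\neq0$, then
\begin{equation}\label{orth}
\int_\Omega q\varphi\,dx=0\quad\text{for every }\varphi\text{ harmonic in }\Omega.
\end{equation}
If in addition $q$ is harmonic in a region $\omega\subset\subset\Omega$ and vanishes outside it, then $c_1=c_2$ in each of the following cases:
\begin{itemize}
\item[(a)] $q|_\omega$ is the restriction of a function harmonic in $\Omega$;
\item[(b)] $\omega$ has no cavities, that is, $\R^3\setminus\bar\omega$ is connected.
\end{itemize}
\end{theorem}

In \cite{KM} the last assertion is stated for ``simply connected'' $\omega$ and is obtained by substituting $q$ for $\varphi$. That argument proves case (a). Case (b) is the assertion with ``simply connected'' read as ``without cavities''. Under the literal topological reading, which allows spherical shells, the assertion does not follow from \eqref{orth}, and it is proved neither in \cite{KM} nor here; see Remark \ref{shell}.

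The idea of our proof is as follows. After a finite time, the fourth time primitive of a free wave is, on $\Omega$, exactly a quadratic polynomial in $t$, and its linear coefficient is constant in space. The speed enters the equation only as a factor of $\partial_t^2$, so changing the speed produces a force that is independent of time. By conservation of energy the response to such a force is bounded. The linear term is therefore present in every medium, and it yields both \eqref{mass} and \eqref{orth}.

This linear term is the counterpart of the term of order $k^2$ in the expansion of \cite{LU}, and testing against harmonic functions comes from \cite{LU,KM}. A comparison with the free equation is made for resolvents in \cite{KL}. Time primitives of $u$ are used in \cite{CJLTZ,M}, and \eqref{quartic} below is an integrated form of the conservation of harmonic moments that is used in \cite{CJLTZ} to estimate $c^{-2}f$. Our contribution is Lemma \ref{growth}, which takes the place of the low frequency theory.

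\begin{theorem}\label{source}
If $\Lambda_{f_1,c}=\Lambda_{f_2,c}$, then $f_1=f_2$.
\end{theorem}

For admissible pairs this is the second theorem of \cite{KM}; see also the appendix of \cite{KU}. The proof in \cite{KM} computes every term of the low frequency expansion, diagonalizes a compact operator, and applies the unique continuation theorem of Jerison and Kenig \cite{JK}. We keep its idea of iterating a self-adjoint inverse of the elliptic operator, and replace those three steps by one elementary weighted inequality.

\section{Uniqueness of the speed}
This section contains the proof of Theorem \ref{main}. We begin by fixing notation and the meaning of the data. Write $\rho=c^{-2}$, and let
\[Ng(x)=\int_{\R^3}\frac{g(y)}{4\pi|x-y|}\,dy\]
be the Newtonian potential. If $g$ is bounded and compactly supported, then $Ng\in C^1\cap H^2_{loc}$ and $-\Delta Ng=g$.

The operator $A=-c^2\Delta$ with domain $H^2(\R^3)$ is self-adjoint and non-negative in $L^2(\R^3,\rho\,dx)$, and the solution of \eqref{wave} is $u(t)=\cos(t\sqrt A)f$. We work with its fourth primitive
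\[v(t)=\frac16\int_0^t(t-s)^3u(s)\,ds.\]
By the spectral theorem $Av_{tt}=f-u$, so $v\in C^2([0,\infty);H^2(\R^3))$. Two more integrations give
\begin{equation}\label{veq}
\rho v_{tt}-\Delta v=\frac{t^2}{2}\rho f,\qquad v(0)=v_t(0)=0.
\end{equation}
Functions in $H^2(\R^3)$ are continuous, so $v$ has boundary values, and $\Lambda_{f,c}$ is their fourth derivative in $t$ (a distribution in $t$ if $f$ is rough). By finite speed of propagation, $v=0$ on $\partial\Omega$ for small $t$. Hence $\Lambda_{f_1,c_1}=\Lambda_{f_2,c_2}$ if and only if $v_1=v_2$ on $\partial\Omega\times\R_+$.

We need two lemmas, the first of which is standard.

\begin{lemma}\label{exterior}
If $\Lambda_{f_1,c_1}=\Lambda_{f_2,c_2}$, then $v_1=v_2$ on $\Omega^c\times\R_+$.
\end{lemma}
{\bf Proof.} In $D=\R^3\setminus\bar\Omega$ the function $w=v_2-v_1$ solves $w_{tt}=\Delta w$ with zero initial data. Since $w_t(t)\in H^1(\R^3)$ is continuous and vanishes on $\partial D$, it belongs to $H^1_0(D)$. Therefore $\int_D(w_t^2+|\nabla w|^2)\,dx$ is constant in time, and so it is zero. \hfill$\Box$

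\begin{lemma}\label{growth}
Let $B$ be an open ball containing $\bar\Omega$. Then, as $t\to\infty$,
\begin{equation}\label{asym}
v(t)=\frac{t^2}{2}N(\rho f)-\frac{t}{4\pi}\int_\Omega\rho f\,dy+O(1)\qquad\text{in }L^2(B).
\end{equation}
\end{lemma}
{\bf Proof.} Put $g=\rho f$, and let $z\in C^2([0,\infty);H^2(\R^3))$ be the fourth primitive of the wave with source $g$ and speed $1$. It solves $z_{tt}-\Delta z=\frac{t^2}{2}g$ with zero initial data. Kirchhoff's retarded potential formula (\cite[\S2.4.2]{E}, extended to bounded $g$ by mollification) gives
\[z(x,t)=\int_{|x-y|<t}\frac{(t-|x-y|)^2}{8\pi|x-y|}\,g(y)\,dy.\]
If $x\in B$ and $t\geq d:=\operatorname{diam}B$, the domain of integration contains $\Omega$, and expanding the square we find
\begin{equation}\label{free}
z(x,t)=\frac{t^2}{2}Ng(x)-\frac{t}{4\pi}\int_\Omega g\,dy+\frac1{8\pi}\int_\Omega|x-y|\,g(y)\,dy.
\end{equation}

It remains to show that $r=v-z$ is bounded in $L^2(B)$. Since $1-\rho$ is supported in $B$, equations \eqref{veq} and \eqref{free} show that for $t\geq d$
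\[\rho r_{tt}-\Delta r=(1-\rho)z_{tt}=(1-\rho)Ng=:F.\]
The function $F$ does not depend on $t$. Multiplying by $2r_t$ and integrating, we see that
\[E=\int_{\R^3}\left(\rho r_t^2+|\nabla r|^2-2Fr\right)dx\]
is constant for $t\geq d$. By H\"older's inequality and the Sobolev inequality $\|r\|_{L^6(\R^3)}\leq C\|\nabla r\|_{L^2(\R^3)}$,
\[\|r\|_{L^2(B)}^2\leq C\|\nabla r\|_{L^2(\R^3)}^2\leq C\left(E+2\|F\|_{L^2(B)}\|r\|_{L^2(B)}\right).\]
Thus $\|r(t)\|_{L^2(B)}$ is bounded. \hfill$\Box$

\bigskip\noindent
{\bf Proof of Theorem \ref{main}.} By Lemma \ref{exterior}, $w=v_2-v_1$ vanishes outside $\Omega$. Comparing the coefficients of $t$ in \eqref{asym} for $v_1$ and $v_2$ on $B\setminus\bar\Omega$ gives \eqref{mass}.

Fix $x\notin\Omega$, let $\Phi(y)=1/(4\pi|x-y|)$, which lies in $L^2(\Omega)$, and set
\[I(t)=\int_\Omega(\rho_2v_2-\rho_1v_1)\Phi\,dy.\]
Since $w(t)\in H^2(\R^3)$ vanishes outside $\Omega$, we have $\int_\Omega\Phi\Delta w\,dy=-w(x,t)=0$. Hence \eqref{veq} gives
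\begin{equation}\label{quartic}
I''(t)=\frac{t^2}{2}\int_\Omega(\rho_2f_2-\rho_1f_1)\Phi\,dy,\qquad I(0)=I'(0)=0,
\end{equation}
so that $I(t)=at^4$ for some constant $a$. On the other hand, by Lemma \ref{growth} there is a constant $b$ such that
\[I(t)=bt^2-\frac{C^*}{4\pi}Nq(x)\,t+O(1).\]
A polynomial that stays bounded as $t\to\infty$ is constant, so $C^*Nq(x)=0$. If $C^*\neq0$, we conclude that
\begin{equation}\label{potential}
W:=Nq=0\quad\text{on }\Omega^c.
\end{equation}
As $W$ is harmonic, hence analytic, near $\partial\Omega$, it has compact support in $\Omega$. For any $\varphi$ harmonic in $\Omega$ it follows that
\[\int_\Omega q\varphi\,dx=-\int_\Omega\varphi\Delta W\,dx=-\int_\Omega W\Delta\varphi\,dx=0,\]
which is \eqref{orth}.

In case (a), take for $\varphi$ the harmonic extension of $q|_\omega$ to get $\int_\omega q^2dx=0$. In case (b), $W$ is harmonic in the connected set $\R^3\setminus\bar\omega$, so it vanishes there by \eqref{potential}. Then $W\in H^2_0(\omega)$, and since $q$ is harmonic in $\omega$ we again have $\int_\omega q^2dx=-\int_\omega q\Delta W\,dx=0$. \hfill$\Box$

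\bigskip
The uniqueness result for ordered speeds in \cite{KM} now holds without admissibility as well.

\begin{corollary}
If $\Lambda_{f_1,c_1}=\Lambda_{f_2,c_2}$, $C^*\neq0$ and $c_1\leq c_2$, then $c_1=c_2$ and $f_1=f_2$.
\end{corollary}
{\bf Proof.} Take $\varphi=1$ in \eqref{orth}, and then apply Theorem \ref{source}. \hfill$\Box$

\begin{remark}\label{shell}\rm
The shell $\omega=\{1<|x|<2\}$ is simply connected. Let $\Omega=\{|x|<3\}$, and let $q$ be a small non-zero multiple of $9-14/|x|$ in $\omega$ and zero elsewhere. Then $q$ is harmonic in $\omega$, radial, and has integral zero, so it satisfies \eqref{orth} by the mean value property. Simple connectivity alone therefore does not allow one to pass from \eqref{orth} to $c_1=c_2$. We do not claim that this $q$ arises from two pairs with equal data.
\end{remark}

\begin{remark}\label{rough}\rm
Boundary regularity is left implicit in \cite{KM}, where normal derivatives on $\partial\Omega$ are used and the test functions belong to $C(\bar\Omega)$. For completeness we show that our Lipschitz convention is inessential.

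(i) \emph{If $\Omega$ is any bounded open set, then \eqref{mass} and Theorem \ref{source} remain true, and so does \eqref{orth} for harmonic $\varphi\in C(\bar\Omega)$.} No regularity is used up to \eqref{potential} or in Section 3, so only \eqref{orth} needs an argument. Choose a polynomial $P$ with $|P-\varphi|\leq\varepsilon$ on $\bar\Omega$, and exhaust $\Omega$ by smooth open sets $\Omega_n\subset\subset\Omega$. Let $h_n$ be continuous, harmonic in $\Omega_n$, and equal to $P$ elsewhere. By Dirichlet's principle and the maximum principle, a subsequence converges weakly in $H^1_{loc}(\R^3)$ to a function $h$ that is harmonic in $\Omega$ and satisfies $|h-\varphi|\leq\varepsilon$ there. Since $W\in H^1_0(\Omega)$ by \eqref{potential}, we have $\int qh\,dx=\int\nabla W\cdot\nabla h\,dx=0$. Now let $\varepsilon\to0$.

(ii) \emph{Case (a) uses no regularity of $\omega$, and in case (b) it is enough that $\partial\omega=\partial\bar\omega$.} We use a cutoff argument of the kind introduced by Ahlfors and Bers \cite{B}. As before $W=0$ off $\bar\omega$, so $W$ and $\nabla W$ vanish on $\partial\omega$. Let $\delta$ be the distance to $\partial\omega$. The gradient of the potential of a bounded, compactly supported density has modulus of continuity $Cs\log(1/s)$ for small $s$, and $|\nabla q|\leq C/\delta$ in $\omega$. Hence the field $X=q\nabla W-W\nabla q$ satisfies $|X|\leq C\delta\log(1/\delta)$ near $\partial\omega$, while $\operatorname{div}X=-q^2$ in $\omega$. With $\chi_n=\min\{1,(2^n\delta-1)_+\}$ and $S_n=\omega\cap\{2^{-n}<\delta<2^{1-n}\}$, we get for large $n$
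\[\int_\omega\chi_nq^2\,dx=\int_\omega X\cdot\nabla\chi_n\,dx\leq Cn|S_n|.\]
Since $\sum|S_n|<\infty$, the right side tends to zero along a subsequence. Thus $q=0$.
\end{remark}

\section{Uniqueness of the source}
We now take $c_1=c_2=c$ and prove Theorem \ref{source}. Here $\|\cdot\|$ is the norm of $L^2(\R^3)$, the subscript $\rho$ refers to $L^2(\R^3,\rho\,dx)$, and $R$ is chosen so that $\bar\Omega\subset\{|x|<R\}$. We need the classical Carleman inequality with a linear weight (compare \cite{BU}), whose proof we include.

\begin{lemma}\label{carleman}
If $h\in H^2(\R^3)$ is real and vanishes outside $\Omega$, then
\[\tau\|e^{\tau x_1}h\|\leq R\,\|e^{\tau x_1}\Delta h\|\qquad\text{for all }\tau>0.\]
\end{lemma}
{\bf Proof.} With $\psi=e^{\tau x_1}h$ we have $e^{\tau x_1}\Delta h=(\Delta+\tau^2)\psi-2\tau\partial_1\psi$. Integration by parts shows that these two terms are orthogonal, so $\|e^{\tau x_1}\Delta h\|\geq2\tau\|\partial_1\psi\|$. Finally, $\|\psi\|^2=-2\int x_1\psi\,\partial_1\psi\,dx\leq2R\|\psi\|\,\|\partial_1\psi\|$. \hfill$\Box$

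\bigskip\noindent
{\bf Proof of Theorem \ref{source}.} Consider the closed subspace
\[\mathcal H=\{h\in L^2(\R^3):\ \cos(t\sqrt A)h=0\text{ outside }\Omega\text{ for all }t\in\R\}.\]
It contains $f=f_2-f_1$, by Lemma \ref{exterior} differentiated four times in $t$ and the evenness of the cosine. The identity $2\cos\alpha\cos\beta=\cos(\alpha+\beta)+\cos(\alpha-\beta)$ shows that $\mathcal H$ is invariant under each $\cos(s\sqrt A)$, and hence under
\[T=(1+A)^{-1}=\int_0^\infty e^{-s}\cos(s\sqrt A)\,ds.\]
So the functions $h_n=T^nf$, $n\geq0$, all vanish outside $\Omega$. Moreover $h_{n+1}\in H^2(\R^3)$ and $\Delta h_{n+1}=\rho(h_{n+1}-h_n)$. For $\tau>M:=R\|\rho\|_{L^\infty}$, Lemma \ref{carleman} therefore gives
\[\|e^{\tau x_1}h_{n+1}\|\leq\frac{M}{\tau-M}\,\|e^{\tau x_1}h_n\|.\]
For fixed $\tau$ this weighted norm is equivalent to $\|\cdot\|_\rho$ on $L^2(\Omega)$, so $\limsup\|h_n\|_\rho^{1/n}\leq M/(\tau-M)$. Letting $\tau\to\infty$ we obtain
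\begin{equation}\label{fast}
\lim_{n\to\infty}\|h_n\|_\rho^{1/n}=0.
\end{equation}

Suppose that $f\neq0$. Since $T$ is injective, no $h_n$ is zero. Since $T$ is self-adjoint,
\[\|h_n\|_\rho^2=\langle h_{n-1},h_{n+1}\rangle_\rho\leq\|h_{n-1}\|_\rho\|h_{n+1}\|_\rho,\]
so the ratios $\|h_{n+1}\|_\rho/\|h_n\|_\rho$ are non-decreasing. Hence $\|h_n\|_\rho\geq\theta^n\|f\|_\rho$ with $\theta=\|Tf\|_\rho/\|f\|_\rho>0$. This contradicts \eqref{fast}, and so $f_1=f_2$. \hfill$\Box$

\end{document}
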